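# The strong Scott conjecture by adding and removing one electron

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of the quantitative strong Scott theorem for non-relativistic and Chandrasekhar atoms and molecules, including critical coupling. No asymptotic formula for the ground state energy is used. We also show that Ivrii's estimate is false in the upper part of its stated range, because it omits screening. We prove it as stated up to the exact threshold exponent, and in the whole range after one term is corrected.

## 1. Results

Let Ψ be a normalized ground state of the Friedrichs realization of

$$\sum_{i=1}^N\Big(T_\beta(p_i)-\sum_{j=1}^M\frac{Z_j}{|x_i-y_j|}\Big)+\sum_{i<j}\frac1{|x_i-x_j|},\qquad T_\beta(p)=\frac{2p^2}{1+\sqrt{1+4\beta^2p^2}},$$

on $\bigwedge^NL^2(\mathbb R^3;\mathbb C^q)$. Here $\beta=0$ is the non-relativistic case and $\beta>0$ is the Chandrasekhar case. We fix $M$ and $q$, take $Z=\sum Z_j$ large, and make the standing assumptions of [1, 2]:

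$$N\asymp Z\asymp Z_j,\qquad \beta Z_j\le 2/\pi,\qquad |y_i-y_j|\ge Z^{-1/3}\quad(i\ne j).\tag{1}$$

Fix a nucleus $m$. Let $\rho(x)=Z_m^{-3}\rho_\Psi(y_m+x/Z_m)$ be the rescaled one-particle density. On $L^2(\mathbb R^3;\mathbb C^q)$ put

$$h=T_{Z_m\beta}(p)-|x|^{-1},\qquad P=1(h<0),$$

and let $\rho^H$ be the density of $P$. We consider test functions with $|U|\le1$ supported in $B_r=\{|x|\le r\}$, so the physical radius is $a=r/Z_m$. Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\|U\|_*=\int\langle x\rangle^{-3/2}|U|$.

### Previous results

Lieb [3] conjectured that $\rho\to\rho^H$. Iantchenko, Lieb and Siedentop [4] proved this for $\beta=0$. Frank, Merz, Siedentop and Simon [5] proved it for subcritical Chandrasekhar atoms, and Frank, Merz and Siedentop [6] shortened that proof. These results give no rate and rest on the proofs of the Scott correction to the energy. Frank and Merz [7] obtained sharp bounds on $\rho^H$, including at critical coupling.

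The only quantitative result I know is Ivrii's [1, Theorem 1.3]. In the present variables it asserts that, for arbitrarily small $\varkappa>0$ and $r\le Z^{1/2-\varkappa}$,

$$\Big|\int U(\rho-\rho^H)\Big|\le CZ^\varkappa\Big[\big(Z^{-1/3-\delta}r+Z^{-2}r^{9/2}\big)^{1/2}\|U\|_*^{1/2}+Z^{-1/3-\delta}r^{3/2}+Z^{-1}r^3\Big].\tag{2}$$

Here $\delta=0$ in general, and $\delta$ is an unspecified positive number if the nuclei are $Z^{-1/3+\sigma}$ apart with $\sigma>0$. The argument in [1] assumes $r\ge1$; see (2.1) there. It uses microlocal energy asymptotics with remainder $O(Z^{5/3-\delta})$, perturbation theory for eigenvalue clusters, and a detailed analysis of individual eigenfunctions.

### New results

**Theorem 1.** *Assume (1) and put $\varepsilon=Z^{-7/20}$. For every $\varkappa>0$ and $1\le r\le Z^{1/2}$,*

$$\int|U|\,|\rho-\rho^H|\le CZ^\varkappa\Big[(\varepsilon\|U\|_*)^{1/2}+\varepsilon+Z^{-2/3}r\|U\|_*\Big].\tag{3}$$

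*The constant depends only on $\varkappa,M,q$ and the constants in (1). If $\beta=0$ and $r\le1$, then (3) holds with $\varepsilon$ replaced by $r^2\varepsilon$ and the last term omitted.*

We have $\varepsilon=Z^{-1/3-1/60}$. Since $\|U\|_*\le Cr^{3/2}$, the last term in (3) is at most $C(Z^{-4/3}r^{7/2}\|U\|_*)^{1/2}$. This gives the following.

**Corollary.** *Let $0\le\delta\le1/60$. If $\beta>0$, assume $r\ge1$ as in [1].*

1. *Estimate (2) holds as stated for $r\le Z^{2(1-\delta)/5}$, even when $\sigma=0$.*
2. *It holds for all $r\le Z^{1/2}$ if $Z^{-2}r^{9/2}$ is replaced by $Z^{-4/3}r^{7/2}$. In the notation of [1, (1.13)], this replaces $Z^4a^3$ by $Z^{11/3}a^2$.*

The exponent in part 1 cannot be improved.

**Theorem 2.** *For the neutral non-relativistic atom and $Z^{1/3}\le r\le Z^{1/2}$,*

$$\int_{B_r}(\rho^H-\rho)\ge cZ^{-2/3}r^{5/2}.$$

Take $U=1_{B_r}$ and $r=Z^\vartheta$ with $2(1-\delta)/5<\vartheta<1/2$. For small $\varkappa$, this lower bound exceeds the right side of (2) by a power of $Z$. **Thus (2) is false in that range.** The slip is in [1, Remark 4.3]: a constant screening potential preserves the eigenprojections, but it changes which eigenvalues are negative.

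### Method

Removing an electron from Ψ cannot lower the energy. Adding one lowers it by at most $O(Z^{-2/3})$ in rescaled units. Hence positive-energy orbitals are nearly empty and negative-energy orbitals are nearly full (§3). A bound on the local density of states of $h$ (§4) turns this into (3) (§5).

The only quantitative inputs are the four standard facts in §2. The proof needs no Scott correction, Thomas–Fermi theory, microlocal analysis, partial waves or eigenvalue perturbation. Section 6 is needed only for the counterexample.

The trial states are those of the extended Koopmans theorem [11]. Estimating cubic fermion operators by their anticommutator is a known device; compare [12]. Section 4 uses multipliers of Morawetz and Perthame–Vega type [13, 14] and complex dilation [16, 9]. Related zero-energy estimates appear in [15].

## 2. Preliminaries

Measure lengths from $y_m$ in units $Z_m^{-1}$ and energies in units $Z_m^2$. Rename $Z_m\beta$ as $\beta\in[0,2/\pi]$, and put

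$$T=T_\beta(p),\qquad V=|x|^{-1},\qquad g=Z_m^{-1},\qquad \eta=Z^{-2/3}.$$

Then $h=T-V$, and the $n$-electron Hamiltonian is

$$H_n=\sum_ik_i+I,\qquad I=g\sum_{i<j}V(x_i-x_j).$$

Here $k$ is $h$ minus the potentials of the other nuclei, which lie at distance at least $c/\eta$.

Let $E$ be the energy of Ψ and $\gamma$ its one-particle density matrix. From now on $a_x$ and $a(f)=\int\bar f(x)a_x\,dx$ denote annihilation operators. Spin sums are suppressed.

Fix a small $\kappa>0$, and put $s=1-2\kappa$ and $\theta=(1+p^2)^{s/2}-1$. We write $X\lesssim Y$ if $X\le CZ^{n_0\kappa}Y$ with an absolute constant $n_0$. This absorbs powers of $\log Z$. At the end, $\kappa$ is chosen small in terms of $\varkappa$.

We use the following facts.

- **Hardy–Herbst [9].** $|x|^{-\alpha}\le C|p|^\alpha$ for $0<\alpha<3$.
- **Critical hydrogen inequality [8, §2.1].** $|p|-\frac2{\pi|x|}\ge c|p|^s-C$. Since $T_\beta\ge|p|/\beta'-1/(2\beta'^2)$ for $\beta\le\beta'$, each one-nucleus operator is at least $c|p|^s-C$.
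- **Lieb–Thirring–Daubechies [10].** $\operatorname{Tr}(\theta-Y)_-\le C\int(Y_+^{5/2}+Y_+^{1+3/s})$.
- **IMS localization** (see [8, §2.1]). Let $V_*$ be a finite sum of translates of $\langle x\rangle^{-1}$. If $\phi$ is real and bounded with $|\nabla\phi|\le CV_*$, then for $K=T$ or $K=\theta$,
$$|\langle\phi u,K\phi u\rangle-\operatorname{Re}\langle\phi^2u,Ku\rangle|\le C\|V_*u\|^2.$$

For the last bound, the error is $|\nabla\phi|^2$ if $K=p^2$. Otherwise it has kernel $\frac12(\phi(x)-\phi(y))^2\nu(x-y)$, where the Bessel kernel $\nu\ge0$ satisfies $\int|z|^2\langle z\rangle^2\nu(z)\,dz\le C$ uniformly in $\beta$. One then uses $|\phi(x+z)-\phi(x)|\le C|z|\langle z\rangle V_*(x)$ and Schur's test.

**Lemma 3.** *We have $|p|^s\le C(k+C)$. With $Y=\min(|x|^{-s},|x|^{-1})$, for all $y$ and $n\le N+1$,*

$$I+\sum_{i=1}^n\big(\theta(p_i)+Y(x_i-y)\big)\le C(H_n+CZ^{1/3}).\tag{4}$$

*Moreover $E\le0$, and*

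$$A:=H_{N-1}-E\ge0,\qquad H_{N+1}-E\ge-C\eta,\tag{5}$$

$$\langle\Psi,I\Psi\rangle+\int\langle a_y\Psi,Aa_y\Psi\rangle\,dy\le CZ^{1/3},\qquad \operatorname{Tr}|p|^s\gamma\lesssim Z^{2/3}.\tag{6}$$

*Proof.* Let $V_*=\sum_j\langle x-y_j\rangle^{-1}$. Take a partition $\sum_{j=0}^M\phi_j^2=1$ on the unit scale, with $\phi_j$ localized at nucleus $j$ and $\phi_0$ away from the nuclei. IMS for $T$, the critical inequality, $T\ge c\theta$, and IMS for $\theta$ give

$$k\ge c\sum_j\phi_j\theta\phi_j-CV_*\ge c\theta-CV_*.$$

Hardy's inequalities, applied separately to momenta below and above 1, give $Y\le C\theta+C\langle x\rangle^{-1}$. Now (4) follows from the Daubechies inequality at chemical potential $-\eta$, because

$$n\eta+\int(\langle x\rangle^{-1}-\eta)_+^{5/2}\le CZ^{1/3}.$$

Sending an electron to infinity shows that $E_n=\inf\operatorname{spec}H_n$ is nonincreasing in $n$. So $A\ge0$ and $-CZ^{1/3}\le E\le0$. Since $I\ge0$,

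$$\int a_y^*H_na_y\,dy\le nH_{n+1}.$$

For $n=N$ this gives $E_{N+1}\ge E+E/N$, which completes (5). For $n=N-1$ it gives $\int\langle a_y\Psi,Aa_y\Psi\rangle\,dy\le-E$. The rest of (6) follows from (4) and $|p|^s\le C(Z^{-s/3}+Z^{(2-s)/3}\theta)$. ∎

Splitting into $|p_x|\le|p_y|$ and its complement, Hardy–Herbst also gives

$$|x-y|^{-2\alpha}\le C|p_x|^\alpha|p_y|^\alpha\le C(k_x+C)(k_y+C),\qquad 0<\alpha\le s.\tag{7}$$

By (7) and the anticommutation relations, $a(f)\Phi$ and $a^*(f)\Phi$ depend continuously on $f$ and $\Phi$ in the form norms. The form identities below therefore extend from smooth functions, also at critical coupling.

**A cutoff.** Take $L\asymp1/\eta$, at most half the distance to any other nucleus. Choose $\chi^2+\tilde\chi^2=1$, smooth on scale $L$, with $\chi=1$ on $B_{L/2}$ and $\operatorname{supp}\chi\subset B_L$. Then $R=k\chi-\chi h$ satisfies

$$\|Ru\|\le CL^{-1}\|(h+C)^{1/2}u\|,\qquad \|R^*u\|\le CL^{-1}\|(k+C)^{1/2}u\|.\tag{8}$$

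Indeed, the other nuclei contribute $O(1/L)$. To bound $[T,\chi]$, use the Fourier transform and

$$|T(p+\xi)-T(p)|\le|\xi||\nabla T(p)|+|\xi|^2,\qquad |\nabla T|^2\le\min(4T,\beta^{-2})\le C(k+C).$$

The last inequality holds because $T\le2k+C$ when $\beta$ is small. It holds for $h$ as well. The same bounds apply to $[h,\tilde\chi]$.

## 3. Adding and removing an electron

Let $\gamma_0$ project onto $N$ lowest eigenfunctions of $h$, and set

$$\Gamma=\chi\gamma\chi+\tilde\chi\gamma_0\tilde\chi,\qquad\text{so that}\qquad 1-\Gamma=\chi(1-\gamma)\chi+\tilde\chi(1-\gamma_0)\tilde\chi.$$

Then $0\le\Gamma\le1$, and Γ has density $\rho$ on $B_{L/2}$. Put

$$b(t)=\frac\eta t+\frac1{L\sqrt t}.$$

**Proposition 4.** *For $\eta\le t\le Z^{1/3}$ and $1\le\Lambda\le Z^{1/3}$:*

(a) $\ \|\Gamma^{1/2}1(t/2<h\le t)\|+\|(1-\Gamma)^{1/2}1(t/2<-h\le t)\|\lesssim b(t)$.

(b) $\ \operatorname{Tr}\,h1(h>\Lambda)\Gamma\lesssim Z/(L^2\Lambda)$.

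*Proof of (a).* We claim that every unit vector $u\in\operatorname{Ran}1(|h|\le t)$ satisfies

$$\begin{aligned}\operatorname{Re}\langle u,\Gamma hu\rangle&\lesssim tb(t)\|\Gamma^{1/2}u\|+Z^{-4},\\-\operatorname{Re}\langle u,(1-\Gamma)hu\rangle&\lesssim tb(t)\|(1-\Gamma)^{1/2}u\|+Z^{-4}.\end{aligned}\tag{9}$$

This implies (a). Indeed, let $\Pi=1(t/2<h\le t)$, and let $u$ be a top eigenvector of the compact operator $\Pi\Gamma\Pi$, with eigenvalue $n$. Then

$$\langle u,\Gamma hu\rangle=n\langle u,hu\rangle\ge nt/2,\qquad \|\Gamma^{1/2}u\|=\sqrt n.$$

So (9) gives $\sqrt n\lesssim b(t)$. The negative spectral window has finite rank and is treated in the same way.

It suffices to prove (9) and (b) for the $\chi$-summands of Γ and $1-\Gamma$. The $\tilde\chi$-summands are covered by the same argument with $g=0$ and $k=h$, since $\gamma_0$ describes a non-interacting ground state.

Split $V=v+v'$ with $v=\min(V,Z^{20})$. Then

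$$v\lesssim Y,\qquad 0\le v'\le Z^{-10}|x|^{-3/2}.$$

Put $f=\chi u$, so that $\langle f,(k+C)f\rangle\le C(1+t)$ by (8). Define

$$W(x)=g\sum_iv(x-x_i),\qquad B=\int\bar f(x)W(x)a_x\,dx,$$

and define $W'$ and $B'$ in the same way using $v'$. The key identity is

$$[H,a(f)]=-a(kf)-B-B'.$$

With $\Phi_-=a(f)\Psi$ and $\Phi_+=a^*(f)\Psi$, this identity and (5) give

$$\begin{aligned}0&\le\langle\Phi_-,(H-E)\Phi_-\rangle=-\operatorname{Re}\langle f,\gamma kf\rangle-\operatorname{Re}\langle\Phi_-,(B+B')\Psi\rangle,\\-C\eta\|\Phi_+\|^2&\le\langle\Phi_+,(H-E)\Phi_+\rangle=\operatorname{Re}\langle f,(1-\gamma)kf\rangle+\operatorname{Re}\langle\Phi_+,(B+B')^*\Psi\rangle.\end{aligned}\tag{10}$$

Here $\|\Phi_-\|=\|\gamma^{1/2}f\|$, $\|\Phi_+\|=\|(1-\gamma)^{1/2}f\|$ and $kf=\chi hu+Ru$. By (8), claim (9) follows once we show that $\|B\Psi\|+\|B^*\Psi\|\lesssim\eta\sqrt{1+t}$ and that the $B'$ terms are $O(Z^{-4})$.

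*The $B$ terms.* Write $v_{xy}=v(x-y)$ and

$$G_{xy}=gv_{xy}\big(W(x)+W(y)+gv_{xy}\big)\ge0.$$

From $W(x)a_y^*=a_y^*(W(x)+gv_{xy})$ we obtain

$$B^*B+BB^*=\int|f(x)|^2W(x)^2\,dx-\iint\bar f(x)f(y)\,a_y^*G_{xy}a_x\,dx\,dy.\tag{11}$$

Also $W(x)^2\le\int a_y^*G_{xy}a_y\,dy$. Apply Cauchy–Schwarz to the double integral. By (4), $W(x)\lesssim g(A+Z^{1/3})$ on $N-1$ particles, uniformly in $x$. Thus

$$\begin{aligned}\|B\Psi\|^2+\|B^*\Psi\|^2&\le2\iint|f(x)|^2\langle a_y\Psi,G_{xy}a_y\Psi\rangle\\&\lesssim g^2\iint|f(x)|^2\Big[v_{xy}\langle a_y\Psi,Aa_y\Psi\rangle+Z^{1/3}v_{xy}\rho(y)+v_{xy}^2\rho(y)\Big].\end{aligned}\tag{12}$$

We bound the three integrals in turn.

- The first is $\lesssim(1+t)Z^{1/3}$, by Hardy–Herbst in $x$ and (6).
- The second is $\lesssim Z^{2/3}$, by (4).
- The third is $\lesssim\langle f,|p|^sf\rangle\operatorname{Tr}|p|^s\gamma\lesssim(1+t)Z^{2/3}$, by (7) and (6).

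Hence (12) is $\lesssim\eta^2(1+t)$.

*The $B'$ terms.* Let $(\Phi,\Phi')$ be $(\Phi_-,\Psi)$ or $(\Psi,\Phi_+)$. In both cases $\|a_y\Phi\|^2\le\rho(y)$, so Cauchy–Schwarz gives

$$|\langle\Phi,B'\Phi'\rangle|^2\le2\langle\Phi',I\Phi'\rangle\cdot g\iint|f(x)|^2v'(x-y)\rho(y).$$

By (7) and $\operatorname{Tr}(k+C)\gamma\le CZ$, the last factor is at most $CZ^{-10}(1+t)$. Anticommuting $a_ya_x$ past $a^*(f)$ gives

$$\langle\Phi',I\Phi'\rangle\le C\langle\Psi,I\Psi\rangle+Cg\iint|f(x)|^2V(x-y)\rho(y)\le CZ^{1/3}.$$

The product is $O(Z^{-8})$, and (9) is proved.

*Proof of (b).* The vector-valued function $\psi(x)=a_x\Psi$ solves

$$(k+A+W(x)+W'(x))\psi=0.$$

Write $\chi\psi=\psi_<+\psi_>$ with $\psi_>=1(h>\Lambda)\chi\psi$. Test the equation against $\chi\psi_>=\chi^2\psi-\chi\psi_<$, which lies in the form domain by (7). Positivity of $W'$ gives

$$\operatorname{Re}\langle\psi_>,W'\chi\psi\rangle\ge-\langle\psi_<,W'\psi_<\rangle.$$

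Hence $\mathcal E=\langle\psi_>,(h+A)\psi_>\rangle$ satisfies

$$\mathcal E\le\|\psi_>\|\|R^*\psi\|+\langle\psi_>,W\psi_>\rangle^{1/2}\big(2\langle\Psi,I\Psi\rangle\big)^{1/2}+\langle\psi_<,W'\psi_<\rangle.$$

Here $\|\psi_>\|^2\le\mathcal E/\Lambda$, and $\|R^*\psi\|\le CZ^{1/2}/L$ by (8). By (4) and (7), respectively,

$$\langle\psi_>,W\psi_>\rangle\lesssim g\mathcal E+\eta\mathcal E/\Lambda\lesssim\eta\mathcal E/\Lambda,\qquad \langle\psi_<,W'\psi_<\rangle\le CgZ^{-10}\Lambda N^2\le CZ^{-8}.$$

Therefore $\mathcal E\lesssim(\mathcal E/\Lambda)^{1/2}(Z^{1/2}/L+Z^{-1/6})+Z^{-8}$. Since $Z^{-1/6}\le CZ^{1/2}/L$, this proves (b). ∎

## 4. The local density of states of hydrogen

For a spectral projection Π of $h$, let $\sigma_\Pi(x)^2$ be its density. Put $\omega=1+|x|^{-1-\kappa}$.

**Lemma 5.** *Uniformly in $0\le\beta\le2/\pi$ and $t>0$,*

$$\begin{aligned}\sigma_\Pi&\le C\omega\,\big(t^{1/2}\langle x\rangle^{-1/4}+t^{3/4}+t^2\big)&&\text{if }\Pi\le1(|h|\le t),\\\sigma_\Pi&\le C\omega\,\langle x\rangle^{-3/4}&&\text{if }\Pi=1(t/2<-h\le t).\end{aligned}\tag{13}$$

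*For $\beta=0$ one may replace $\omega$ by 1.*

*Proof.* For the first line it suffices to bound $|u(x)|$ for every unit vector $u\in\operatorname{Ran}1(|h|\le t)$. Put

$$S=(1+\beta^2T)^{-1},\qquad w=Su,\qquad z=u-w=\beta^2S(Vu+hu).$$

Since $p^2S=T$, the function $w\in H^1$ solves a non-relativistic equation:

$$-\Delta w=Vu+hu,\qquad\text{that is,}\qquad(-\Delta-V)w=hu+Vz.\tag{14}$$

For a real vector field $X$, a real function $m$, and $\varphi=\operatorname{div}X-m$, integration by parts gives

$$\begin{aligned}&\operatorname{Re}\langle(-\Delta-V)w,\,2X\cdot\nabla w+\varphi w\rangle\\&\quad=\int\Big[2\operatorname{Re}\sum_{i,j}\partial_iX_j\,\partial_i\bar w\,\partial_jw-m|\nabla w|^2+\big(X\cdot\nabla V+mV-\tfrac12\Delta\varphi\big)|w|^2\Big].\end{aligned}\tag{15}$$

By (14), $x_jw\in H^2_{\rm loc}$. This justifies both uses of (15) below.

**Step 1: local regularity.** Put $\phi=\langle x\rangle^{-1}$ and $\Theta=t^{1/2}+\|\phi u\|$. IMS gives $\langle\phi u,h\phi u\rangle\le C\Theta^2$, so

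$$\|\phi u\|_{H^{s/2}}\le C\Theta.$$

Next, $\|\beta^2SV\|\le2\|\beta^2S|p|\|\le C$ and $V\le(1+V)\phi$. Thus $\|z\|\le C\Theta$ when $t\le1$. We assume $t\le1$ in Steps 2–4.

**Step 2: a radial multiplier.** Test (14) against $\varpi w$, where $\varpi=\min(\langle x\rangle,1/t)\ge1$. Hardy's inequality gives $\int\varpi|\nabla w|^2\le C(1+\|\nabla w\|)$. Hence

$$\int\varpi|\nabla w|^2\le C.\tag{16}$$

We claim that

$$J:=\sup_{\ell\ge1}\ell^{-1/2}\int_{B_\ell}\big(|\nabla w|^2+V|w|^2\big)\le C\Theta^2.$$

By (16), the region $|x|\ge1/t$ contributes $O(t)$. Let $\zeta$ be smooth, radial and nonincreasing, equal to 1 on $B_1$ and supported in $B_2$. In (15) take $X=m_0x$ and $m=m_0+m_1/2$, where

$$m_0=\zeta(tx)(\ell^2+x^2)^{-1/4},\qquad m_1=\zeta(tx)\,\ell^2(\ell^2+x^2)^{-5/4}.$$

We have

$$m_0'\le0,\qquad m_0+2|x|m_0'\ge m_1-C1_{|x|\ge1/t},\qquad |\Delta\varphi|\le C\phi^2.$$

Since $X\cdot\nabla V=-m_0V$, the right side of (15) is at least

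$$\tfrac12\int m_1\big(|\nabla w|^2+V|w|^2\big)-C\Theta^2.$$

For the left side, use $|X|\le C\varpi^{1/2}$ and $V|X|+|\varphi|\le C\phi^{1/2}$. By (14) and (16), it is at most

$$Ct+C\|z\|\big(\|\phi^{1/2}\nabla w\|+\|V\phi^{1/2}w\|\big)\le Ct+C\Theta J^{1/2}.$$

The last step uses Hardy's inequality and summation over dyadic shells. As $m_1\ge c\ell^{-1/2}$ on $B_\ell\cap B_{1/t}$, we get $J\le C\Theta^2+C\Theta J^{1/2}$. This proves the claim.

**Step 3: $\Theta^2\le Ct$.** By Steps 1 and 2,

$$\|\phi u\|_{H^{s/2}}+\|\langle x\rangle^{1/8}\phi u\|\le C\Theta.$$

So $\phi u/\Theta$ lies in a fixed compact subset of $L^2$. There are therefore finitely many Hermite functions $e_i$, independent of $u,t,\beta$, such that

$$\|\phi u\|\le\Theta/2+\sum_i|\langle\phi e_i,u\rangle|.$$

Let $f=\phi e_i$. Since $|\langle f,u\rangle|^2\le2t\operatorname{Im}\langle f,(h-it)^{-1}f\rangle$, it suffices to bound this resolvent element uniformly. With $f_\lambda=\lambda^{3/2}f(\lambda\,\cdot)$, dilation gives

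$$\langle f,(h-it)^{-1}f\rangle=\lambda\langle f_{\bar\lambda},(h_\lambda-i\lambda t)^{-1}f_\lambda\rangle,\qquad h_\lambda=\frac{2p^2}{\lambda+\sqrt{\lambda^2+4\beta^2p^2}}-V.$$

This identity continues analytically to $0\le\arg\lambda\le\pi/8$. Indeed, $f_\lambda$ is analytic there and $\operatorname{Im}(h_\lambda-i\lambda t)\le-t\operatorname{Re}\lambda$. The domain of $h_\lambda$ is constant: it is $H^2$ if $\beta=0$, and $h_\lambda-h$ is bounded if $\beta>0$.

At $\lambda=e^{i\pi/8}$ we have $-\operatorname{Im}h_\lambda\ge cK^2$, where $K=|p|/\langle p\rangle$. Thus $\xi=(h_\lambda-i\lambda t)^{-1}f_\lambda$ satisfies

$$c\|K\xi\|^2\le|\langle\xi,f_\lambda\rangle|\le\|K\xi\|\|K^{-1}f_\lambda\|.$$

The resolvent element is therefore at most $C\|K^{-1}f_\lambda\|\|K^{-1}f_{\bar\lambda}\|$. This is finite in three dimensions and independent of $t$ and $\beta$.

**Step 4: a multiplier centred at $x$.** Let $|x|\ge2$, and let $e^2$ be the integral of $|\nabla w|^2+V|w|^2$ over the ball $|y-x|<|x|/2$. Steps 2 and 3 give

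$$e^2\le C\min\big(t|x|^{1/2},\ t+|x|^{-1}\big).$$

Let $\tilde w(y)=\zeta(4(y-x)/|x|)\,w(y)$. Then

$$\|\nabla\tilde w\|+|x|^{-1/2}\|\tilde w\|\le Ce,\qquad \|(-\Delta-V)\tilde w\|\le C\big(t+(t^{1/2}+e)/|x|\big).$$

Apply (15) to $\tilde w$ with $X(y)=(y-x)/|y-x|$ and $m=0$. The gradient term is nonnegative, and $-\frac12\Delta\varphi=4\pi\delta_x$. Using Hardy's inequality on the left side, we obtain

$$|w(x)|^2\le C\big(te+(t^{1/2}e+e^2)/|x|\big)\le C\big(t|x|^{-1/2}+t^{3/2}\big).$$

**Step 5: return to $u$.** Now allow all $t>0$. The bound $\Theta\le Ct^{1/2}$ is trivial for $t\ge1$. Let $\mathcal Y=|x|^{-1}e^{-|x|/4}$. Step 1, Hardy–Herbst and Cauchy–Schwarz give

$$(\mathcal Y*V|u|)(x)\le Ct^{1/2}\big\|\mathcal Y(x-y)(1+|y|^{-1/2-\kappa})\big\|_{L^2_y}\le Ct^{1/2}(1+|x|^{-\kappa}).$$

If $t\ge1$ or $|x|\le2$, insert this in $w=(1-\Delta)^{-1}(Vu+hu+w)$. In those cases $\mathcal Y*|w|\le Ct^{1/2}$, because $\|w\|\le1$ and, for $t\le1$, $\|\phi w\|\le C\Theta$. Together with Step 4 this gives, in all cases,

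$$|w|\le C(1+|x|^{-\kappa})\big(t^{1/2}\langle x\rangle^{-1/4}+t^{3/4}+t\big).$$

The same bound holds for $Shu/t$. Finally,

$$u=w+\beta^2\big(Shu+Vw+[S,V]u\big).$$

The kernel of $\beta^2S$ is positive and at most that of $\beta(p^2+\frac1{4\beta^2})^{-1/2}$, hence at most $C|x|^{-2}e^{-|x|/4}$. Since $|V(x)-V(y)|\le|x-y|V(x)V(y)$,

$$|\beta^2[S,V]u|\le CV\,(\mathcal Y*V|u|).$$

This proves the first line of (13). If $\beta=0$, then $u=w$ and Step 1 holds in $H^1$. In that case $\|Vu\|\le Ct^{1/2}$, and no singular factor occurs.

**The second line of (13).** Here $t\le C$, since otherwise $\Pi=0$. By the first line we may assume $|x|\ge1$ and $t|x|\ge1$.

Each eigenfunction in the window satisfies $|u_n|\le(T+t/2)^{-1}V|u_n|$. By Minkowski's inequality, so does $\sigma_\Pi$. The kernel of $(T+t/2)^{-1}$ is a positive mixture of Gaussians with integral $2/t$. By the maximal function bound, it maps $|x|^{-\alpha}$ to at most $Ct^{-1}|x|^{-\alpha}$ for $0\le\alpha<3$. Inserting the first line of (13) gives

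$$\sigma_\Pi(x)\le\frac C{t|x|}\big(t^{1/2}|x|^{-1/4}+t^{3/4}\big)\le C|x|^{-3/4}.\qquad∎$$

## 5. Proof of Theorem 1

Let $1\le\Lambda\le Z^{1/8}$ and $|x|\le Z^{1/2}$. Let $\rho_<$ and $\rho_>$ be the densities of the compressions of Γ to $\{h\le\Lambda\}$ and $\{h>\Lambda\}$. By the triangle inequality and Proposition 4(b),

$$|\rho-\rho_<|\le2\sqrt{\rho_<\rho_>}+\rho_>,\qquad \int\rho_>\lesssim Z^{-1/3}\Lambda^{-2}.\tag{17}$$

Put $t_j=2^{|j|}\eta$. Split $1(h\le\Lambda)$ into the $O(\log Z)$ projections

$$\Pi_0=1(|h|\le\eta),\qquad \Pi_{\pm j}=1(t_j/2<\pm h\le t_j)\quad(j\ge1),$$

cutting the top one at Λ. Write $\sigma_j=\sigma_{\Pi_j}(x)$, $b_j=b(t_j)$ and $Q=\Gamma-P$. Then

$$|\rho_<(x)-\rho^H(x)|\le\sum_{i,j}\|\Pi_iQ\Pi_j\|\,\sigma_i\sigma_j.$$

Proposition 4(a) gives $\|Q\Pi_j\|\lesssim b_j$ for every $j$; for $j=0$ this is trivial. It also gives $\|\Pi_iQ\Pi_j\|\lesssim b_ib_j$ when $i,j>0$.

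Call $j$ *high* if $j>0$ and $t_j>\langle x\rangle^{-1}$, and *low* otherwise. Lemma 5 gives

$$\begin{aligned}\sigma_j&\le C\omega\min\big(t_j^{1/2}\langle x\rangle^{-1/4},\langle x\rangle^{-3/4}\big)&&(j\text{ low}),\\b_j\sigma_j&\le C\omega\big(\eta\langle x\rangle^{1/4}+\Lambda^{3/2}/L\big)\le C\omega\langle x\rangle^{-3/4}&&(j\text{ high}).\end{aligned}$$

For two low indices, use the factor $b_j$ belonging to the larger $t_j$. For one high index, use its factor $b_j$. For two high indices, use $b_ib_j$. Every term then obeys the same bound, and summing gives

$$|\rho_<-\rho^H|\lesssim\omega^2\big(\eta\langle x\rangle^{-1/2}+L^{-1}\Lambda^{3/2}\langle x\rangle^{-3/4}\big).\tag{18}$$

Since $\rho^H\le\sum_{j\le0}\sigma_j^2$, we also have $\rho_<\lesssim\omega^2\langle x\rangle^{-3/2}$.

We now integrate (17) and (18) against $|U|$, using Cauchy–Schwarz for the square root. We choose Λ separately in two regions.

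**The region $1\le|x|\le r$.** Take $\Lambda=Z^{1/120}$. Then $\int\rho_>\lesssim\varepsilon$, so (17) contributes $\lesssim(\varepsilon\|U\|_*)^{1/2}+\varepsilon$.

The first term of (18) contributes $\lesssim\eta r\|U\|_*$. It dominates the second term where $\langle x\rangle\ge\Lambda^6$. On the remaining set, the second term has integral at most $C\eta\Lambda^{15}\le C\varepsilon$.

**The region $|x|\le1$.** Take $\Lambda=Z^{1/8}$. Then $\int\rho_>\lesssim\varepsilon^{5/3}$, and (18) contributes $\lesssim Z^{-23/48}\le\varepsilon$. Splitting at $|x|=\varepsilon^{1/3}$ gives

$$\int_{B_1}|U|\omega^2\lesssim\varepsilon^{-2/3}\|U\|_*+\varepsilon^{1/3}.$$

Thus (17) again contributes $\lesssim(\varepsilon\|U\|_*)^{1/2}+\varepsilon$. This proves (3).

Finally, let $\beta=0$ and $r\le1$. Take $\Lambda=Z^{1/8}$ and $\omega=1$. Hardy's inequality gives $1_{B_r}\le Cr^2(h+C)$, so Proposition 4(b) yields $\int_{B_r}\rho_>\lesssim r^2\varepsilon$. Also, (18) contributes $\lesssim r^3\varepsilon$. Now (17) gives the last assertion of the theorem. ∎

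## 6. Proof of Theorem 2

Here $\beta=0$, $N=Z$, $g=1/Z$ and $k=h$. We repeat the argument with the screening potential subtracted. We use the classical bounds

$$-E\ge cZ^{1/3},\qquad \int\rho^{5/3}\le C\operatorname{Tr}p^2\gamma\le CZ^{1/3};$$

see [3].

**The shift.** Take now $L=Z^{3/5}$ and $\Lambda=1$. Put $v_L=\min(V,1/L)$ and $W_L=g\sum_iv_L(x_i)$. The Lieb–Thirring inequality gives

$$H_{N-1}+W_L\ge(1-g)H_{N-1}+g\sum_i\big(p_i^2-(V(x_i)-1/L)_+\big)\ge(1-g)E-CgL^{1/2}.$$

Together with (4) and (5), this yields

$$H_{N-1}+W_L\ge E+\mu,\qquad H_{N+1}-W_L\ge E-\mu',\tag{19}$$

where $\mu=c\eta$ and $\mu'=C\eta\ge\mu$.

Use (19) instead of (5) in (10). This replaces $W(x)$ in $B$ by

$$D(x)=W(x)-W_L=g\sum_id(x,x_i),\qquad d(x,y)=v(x-y)-v_L(y).$$

The only further term is $g\langle\Phi_+,a^*(v_Lf)\Psi\rangle$, which is $O(g\|\Phi_+\|)$.

For $|x|\le L$ we have $|d(x,y)|\le Cd_*(x-y)$, where $d_*=\min(V,LV^2)$. Identity (11) holds with $D$ in place of $W$ and with

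$$G_{xy}=g\,d(x,y)D(y)+g\,d(y,x)D(x)+g^2d(x,y)d(y,x).$$

Since $f$ is supported in $B_L$ and $|D(x)|\le W(x)+W_L\lesssim g(A+Z^{1/3})$, the final bound in (12) holds with $d_*$ in place of $v$.

For $t\le C$, its first and third integrals are $O(Z^{1/3})$, by Hardy's inequality and (6). For the second, Hölder's inequality gives

$$d_**\rho\le CL^{1/5}Z^{1/5}=CZ^{1/3-1/75}.$$

Hence $\|B\Psi\|+\|B^*\Psi\|\lesssim\eta':=\eta Z^{-1/150}$. By (16), the cutoff errors satisfy

$$\|[h,\chi]u\|+\|[h,\tilde\chi]u\|\le CL^{-1}(L^{-1/2}+t^{1/2})\le C(\eta'+t^{1/2}/L).$$

In the definition of Γ, take now $\gamma_0=1(h<-\mu)$. It has rank $O(Z)$ and satisfies $\gamma_0(h+\mu)\le0\le(1-\gamma_0)(h+\mu')$. We conclude that (9) holds with $h+\mu$ in its first line, $h+\mu'$ in its second, and

$$b(t)=\frac{\eta'}t+\frac1{L\sqrt t}.$$

The proof of Proposition 4(b) gives $\int\rho_>\lesssim Z/L^2=Z^{-1/5}$.

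**Summation.** Let $P'=1(h\le-\mu/2)$, with density $\rho'$, and put $Q=\Gamma-P'$. Use the windows

$$\Pi_0=1(-2\mu'\le h\le-\mu/2),\qquad \Pi_1=1(-\mu/2<h\le\mu),$$

and dyadic windows above and below them. Let $t_j$ be the largest absolute value in window $j$.

Above $\Pi_0$ we have $h+\mu\ge t_j/2$, and below it we have $-(h+\mu')\ge t_j/4$. The eigenvector argument therefore gives the operator bounds of §5 for all nonzero indices. The term $\Pi_0Q\Pi_0$ is nonpositive. For a pair $(0,j)$ with $j\ne0$, use $b_j$ and $t_0\le Ct_j$.

The summation in §5 now gives the one-sided bound

$$\rho_<-\rho'\lesssim\eta'\langle x\rangle^{-1/2}+L^{-1}\langle x\rangle^{-3/4}.$$

With the first inequality in (17), for $Z^{1/3}\le r\le Z^{1/2}$,

$$\int_{B_r}(\rho-\rho')\lesssim\eta'r^{5/2}+L^{-1}r^{9/4}+Z^{-1/10}r^{3/4}\lesssim\eta'r^{5/2}.\tag{20}$$

**The missing shells.** It remains to show that $\int_{B_r}(\rho^H-\rho')\ge c\eta r^{5/2}$. The projection $P-P'$ consists of the hydrogen shells with $n^2>1/(2\mu)$, and $1/\mu\gg r$.

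Fix such an $n$ and an angular momentum $\sqrt r/10\le l\le\sqrt r/5$. The normalized reduced radial eigenfunction $y(\xi)$ solves

$$y''+\mathcal Qy=0,\qquad \mathcal Q=\frac1\xi-\frac1{4n^2}-\frac{l(l+1)}{\xi^2}.$$

On $[r/2,3n^2]$ we have $\mathcal Q\asymp1/\xi$ and $\int\mathcal Q^{-1/4}|(\mathcal Q^{-1/4})''|\le Cr^{-1/2}$. This integral bounds the error in the Liouville–Green approximation [17, Ch. 6, §2]. So, on that interval,

$$y=\mathsf A\,\mathcal Q^{-1/4}\Big[\sin\Big(\int^\xi\sqrt{\mathcal Q}+\text{const}\Big)+O(r^{-1/2})\Big].$$

The standard expectation values [18, §3] are

$$\int\frac{y^2}\xi=\frac1{2n^2},\qquad \int\frac{y^2}{\xi^2}=\frac1{4n^3(l+1/2)}.$$

In the first integral, the part $\xi>3n^2$ contributes at most $1/(3n^2)$. The part $\xi<r/2$ contributes at most $C\sqrt r/n^3=o(n^{-2})$. The middle part is at most $C\mathsf A^2n$. Hence $\mathsf A^2\ge cn^{-3}$, and

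$$\int_{r/2}^ry^2\ge cn^{-3}r^{3/2}.$$

Summing over $l$ with multiplicity $2l+1$, and then over $n$, gives $\int_{B_r}(\rho^H-\rho')\ge c\mu r^{5/2}$. For small $\kappa$, this dominates (20) and proves Theorem 2. ∎

## References

1. V. Ivrii, *Strong Scott conjecture*, arXiv:1908.05478, version 6.
2. V. Ivrii, *Thomas–Fermi approximation to electronic density*, arXiv:1911.03510.
3. E. H. Lieb, *Thomas–Fermi and related theories of atoms and molecules*, Rev. Mod. Phys. 53 (1981), 603–641.
4. A. Iantchenko, E. H. Lieb, H. Siedentop, *Proof of a conjecture about atomic and molecular cores related to Scott's correction*, J. reine angew. Math. 472 (1996), 177–195.
5. R. L. Frank, K. Merz, H. Siedentop, B. Simon, *Proof of the strong Scott conjecture for Chandrasekhar atoms*, Pure Appl. Funct. Anal. 5 (2020), 1319–1356.
6. R. L. Frank, K. Merz, H. Siedentop, *Relativistic strong Scott conjecture: a short proof*, arXiv:2009.02474.
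7. R. L. Frank, K. Merz, *Sharp upper bounds for the density of relativistic atoms: noninteracting case*, arXiv:2604.04010.
8. J. P. Solovej, T. Ø. Sørensen, W. L. Spitzer, *The relativistic Scott correction for atoms and molecules*, Comm. Pure Appl. Math. 63 (2010), 39–118.
9. I. Herbst, *Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$*, Comm. Math. Phys. 53 (1977), 285–294.
10. I. Daubechies, *An uncertainty principle for fermions with generalized kinetic energy*, Comm. Math. Phys. 90 (1983), 511–520.
11. M. M. Morrell, R. G. Parr, M. Levy, J. Chem. Phys. 62 (1975), 549–554.
12. V. Bach, *Error bound for the Hartree–Fock energy of atoms and molecules*, Comm. Math. Phys. 147 (1992), 527–548.
13. C. S. Morawetz, *Time decay for the nonlinear Klein–Gordon equation*, Proc. Roy. Soc. A 306 (1968), 291–296.
14. B. Perthame, L. Vega, *Morrey–Campanato estimates for Helmholtz equations*, J. Funct. Anal. 164 (1999), 340–355.
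15. S. Fournais, E. Skibsted, *Zero energy asymptotics of the resolvent for a class of slowly decaying potentials*, Math. Z. 248 (2004), 593–633.
16. J. Aguilar, J.-M. Combes, *A class of analytic perturbations for one-body Schrödinger Hamiltonians*, Comm. Math. Phys. 22 (1971), 269–279.
17. F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.
18. H. A. Bethe, E. E. Salpeter, *Quantum Mechanics of One- and Two-Electron Atoms*, Springer, 1957.
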